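\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Rigidity of ambiskew Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ambiskew polynomial algebra over a commutative affine domain $R$, the base field being algebraically closed of characteristic $0$. Suppose that the parameter $\xi$ is not a root of unity, or that no power of the automorphism $\sigma$ is locally unipotent. We prove that $A$ admits a Hopf algebra structure if and only if it is isomorphic to one of the algebras constructed by Hartwig and by Brown and Macauley. Nothing is assumed about the coproduct; in particular $R$ need not be a Hopf subalgebra. The statement is false without the condition on $\xi$ and $\sigma$. For coproducts which respect the $\ZZ$-grading of $A$ we obtain a similar theorem over any field, for all parameters, and for noncommutative $R$.
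\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ambiskew algebras}\label{ambiskew}
Let $k$ be a field, $R$ a $k$-algebra, $\sigma$ an automorphism of $R$, $h$ a central element of $R$ and $\xi\in k^*$. The \emph{ambiskew polynomial algebra} $A=A(R,X_+,X_-,\sigma,h,\xi)$ of \cite{Jor} is obtained by adjoining to $R$ two variables with
\[ X_{\pm}r=\sigma^{\pm1}(r)X_{\pm}\quad(r\in R),\qquad X_+X_-=h+\xi X_-X_+ . \]
We study the question of when $A$ is a Hopf algebra.

Brown and Macauley \cite{BM}, extending the work of Hartwig \cite{Har} on commutative $R$, answered it under two hypotheses: $R$ is a Hopf subalgebra of $A$, and $X_\pm$ are skew primitive. Their theorem was extended to generalised ambiskew algebras in \cite{BGI}, and related two-step extensions of group algebras are studied in \cite{HL}. For extensions by one variable, the skew primitivity assumed in \cite{Pa} was relaxed in \cite{BOZZ,Hu}. In all of these results the coefficient ring is a Hopf subalgebra. Without that hypothesis, Kirkman and Musson \cite{KM} found necessary conditions for a noetherian down-up algebra to be a Hopf algebra; there $R=k[t]$ and $\deg h\le1$. Hartwig \cite[\S4]{Har} asked for results of this kind for more general ambiskew algebras. Our main theorem removes both hypotheses.

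\subsection{Notation}\label{notation}
We follow \cite{Mo} and write $\Delta(a)=\sum a_1\ot a_2$. As in \cite{BM}, antipodes are assumed bijective. For noetherian domains, and so in the main theorem, this is automatic \cite{Sk}. A character $\chi$ of a Hopf algebra gives winding automorphisms $\tau^l_\chi=(\chi\ot\id)\Delta$ and $\tau^r_\chi=(\id\ot\chi)\Delta$. Conjugation by a unit $g$ is denoted $\ad(g)$.

Suppose that $R$ is a Hopf algebra with a character $\chi$ and grouplike elements $g_\pm\in Z(G(R))$ such that
\begin{equation}\label{data}
\begin{gathered}
z:=g_+g_-\in Z(R),\qquad \chi(g_+)=\chi(g_-)=\xi,\\
\Delta(h)=h\ot1+z\ot h,\qquad \sigma=\tau^l_\chi=\ad(g_+)\circ\tau^r_\chi .
\end{gathered}
\end{equation}
By \cite[Theorem 2.4]{BM}, the Hopf structure of $R$ then extends to $A$, with
\begin{equation}\label{skew}
\Delta(X_\pm)=X_\pm\ot1+g_\pm\ot X_\pm .
\end{equation}
We call the resulting Hopf algebras \emph{standard}. The same theorem says that, up to rescaling the variables, they are the only ones satisfying the two hypotheses in \ref{ambiskew}. For $n\geq1$ put
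\[ h_n:=\sum_{i=0}^{n-1}\xi^i\sigma^{-i}(h),\qquad\text{so that}\qquad X_+X_-^n=\xi^nX_-^nX_++h_nX_-^{n-1}. \]

\subsection{Main theorem}\label{main}
\begin{thrm}
Let $k$ be algebraically closed of characteristic $0$, and let $R$ be a commutative affine domain. Suppose that
\begin{equation}\label{generic}
\text{$\xi$ is not a root of unity, or no $\sigma^n$ $(n\ge1)$ is locally unipotent on $R$.}
\end{equation}
Let $A$ be given any Hopf algebra structure.
\begin{enumerate}
\item There are units $u_\pm$ of $R$ such that $\widehat X_\pm:=u_\pm^{-1}X_\pm$ satisfy \eqref{skew}.
\item There is a subalgebra $R'\cong R$ of $A$ with $A=A(R',\widehat X_+,\widehat X_-,\sigma',h',\xi')$, and $R'$ has a Hopf structure for which these data satisfy \eqref{data}.
\item If $h_n\neq0$ for all $n\ge1$, then the given Hopf structure on $A$ is the standard one determined by {\rm(ii)}.
\end{enumerate}
In particular, $A$ admits a Hopf structure if and only if it is isomorphic as an algebra to a standard ambiskew Hopf algebra.
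\end{thrm}

This is the combination of Theorems \ref{homog} and \ref{rigid}.

\subsection{Consequences and comments}\label{comments}
(i) \textbf{Homogeneous structures.} The algebra $A$ is $\ZZ$-graded, with $R$ in degree $0$ and $X_\pm$ in degrees $\pm1$. Call a Hopf structure \emph{homogeneous} if $\Delta$ preserves the total degree. All the structures considered in \cite{BM} are homogeneous. Theorem \ref{homog} proves (i)--(iii) for homogeneous structures over any field and without \eqref{generic}. It requires that $R\ot R$ be a domain and, when $R$ has noncentral units, that $h=0$ or $\sigma(h)\notin Rh$. Theorem \ref{rigid} shows that in the setting of the main theorem every Hopf structure is homogeneous.

(ii) \textbf{Special cases.} Under \eqref{generic}, $A$ is never a Hopf algebra if $R$ is a polynomial ring. In $\S4$ we record this, and list the Hopf cases when $R$ has dimension one.

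(iii) \textbf{The hypothesis \eqref{generic}.} One would like the last sentence of the main theorem to hold for all $\xi$ and $\sigma$. Theorem \ref{exotic} disproves this, for $\xi=1$ and for $\xi=-1$. Part (i) fails for every root of unity $\xi$, by \ref{others}. We do not classify the nonhomogeneous structures when \eqref{generic} fails or $R$ is noncommutative. In particular we do not know whether the last sentence of the theorem holds whenever $\xi\neq\pm1$.

(iv) \textbf{Method.} We pull back the degrees of the tensorands along $\Delta$, obtaining degree functions on $A$. Bounding such degrees by coassociativity is an idea used for Ore extensions in \cite[\S2.2]{BOZZ}. The way in which winding automorphisms arise in \ref{homog} follows \cite{Pa,Har,BM}.

\section{Homogeneous Hopf structures}

\subsection{Graded structure}\label{graded}
Throughout $\S2$ the field $k$ is arbitrary, $R\ot R$ is a domain, and $A$ is a Hopf algebra. Write $x=X_+$, $y=X_-$ and $w=yx$. Since $A$ is an iterated skew polynomial ring over $R$ \cite[2.1]{BM}, both $A$ and $A\ot A$ are domains, and their units lie in $R$ and $R\ot R$ respectively. We view $A=\bigoplus_nA_n$ as a generalised Weyl algebra \cite{Bav,Jor}. Thus
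\[ D:=A_0=R[w]=R[xy] \]
is a polynomial ring in one central variable, and $A_n=Dx^n$, $A_{-n}=Dy^n$ for $n\geq0$. Extending $\sigma$ by $\sigma(w)=xy=\xi w+h$, we have $xd=\sigma(d)x$ and $yd=\sigma^{-1}(d)y$ for $d\in D$. We shall use two symmetries: interchanging $x$ and $y$, and passing to $A^{\mathrm{cop}}$.

A \emph{degree function} is a map $\nu\colon A\setminus\{0\}\to\ZZ$, extended by $\nu(0)=-\infty$, such that
\[ \nu(k^*)=0,\qquad \nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\le\max\{\nu(a),\nu(b)\}. \]
Necessarily $\nu(\sigma(d))=\nu(d)$ for $d\in D$. We call $\nu$ \emph{graded} if all the subspaces $\{a:\nu(a)\le m\}$ are graded. For $j=1,2$ let $\nu_j^\pm(a)$ be the maximum of $\pm i_j$ over the bidegrees $(i_1,i_2)$ occurring in $\Delta(a)$. These are degree functions. From now on put
\[ \nu:=\nu_1^+,\qquad F_m:=\{a:\nu(a)\le m\},\qquad R':=F_0\cap D. \]
By coassociativity, $F_m$ is the largest right coideal of $A$ contained in $A_{\le m}$.

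\subsection{The key lemma}\label{key}
For $m\ge0$ define $\eps_m\colon A\to k$ by $\eps_m(dx^m)=\eps(d)$ for $d\in D$, and $\eps_m(A_n)=0$ for $n\neq m$. Let
\[ \psi_m:=(\eps_m\ot\id)\Delta\colon F_m\longrightarrow A. \]
This is a map of right comodules, it kills $F_{m-1}$, and $\eps\psi_m=\eps_m$. Consider the conditions
\begin{align}
&\eps(A_n)=0\text{ for all }n\ne0,\text{ and $\nu$ is graded;}\label{H1}\\
&\psi_m(F_m\cap A_n)\subseteq A_{n-m}\text{ for all $m\geq0$ and $n\in\ZZ$.}\label{H2}
\end{align}

\begin{lemma}
Assume \eqref{H1}.
\begin{enumerate}
\item We have $\nu\ge0$ on $A\setminus\{0\}$, $\nu(x)=1$, and $F_m\cap A_m=R'x^m$. The subalgebra $R'$ satisfies $\sigma(R')=R'$, contains all units of $A$, and meets $Dw$ and $Dxy$ in $0$. Each $\psi_m$ is left $F_0$-linear.
\item Assume also \eqref{H2}. Then $u:=\psi_1(x)$ is a unit, and $\hx:=u^{-1}x$ satisfies $\Delta(\hx)\in\hx\ot1+F_0\ot A$. Moreover
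\[ F_0=\bigoplus_{j\ge0}R'y^j,\qquad A=\bigoplus_{j,m\ge0}R'y^j\hx^m . \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The counit axiom gives $\nu\geq0$ and $n:=\nu(x)\ge1$. The graded space $F_n$ contains the first tensorands of $\Delta(x)$, so it contains a nonzero element $dx^n$ with $d\in D$. Thus $n\ge\nu(d)+n^2$, and $n=1$. The claims about $F_m\cap A_m$ and $R'$ follow from the additivity of $\nu$. The last claim holds because $\eps_m(ba)=\eps(b)\eps_m(a)$ for $b\in A_{\le0}$ and $a\in A_{\le m}$.

(ii) By \eqref{H2}, $\psi_m(F_m)$ is a graded right coideal in $A_{\le0}$, so it lies in $F_0$. Likewise $\ker\psi_m$ is a graded right coideal. It meets $R'x^m$ in $0$, since $\eps\psi_m(x^m)=1$. Hence it lies in $A_{\le m-1}$, and so equals $F_{m-1}$. If $m=\nu(y)$ were positive, $\psi_m(y)$ would therefore be a nonzero element of $F_0\cap Dy^{m+1}$, contrary to the additivity of $\nu$. So $\nu(y)=0$, which gives the formula for $F_0$.

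Now $u\in R'$, $\eps(u)=1$, and $u$ lies in the right coideal $\psi_1(F_1)\subseteq R'u+Ay$. Therefore
\[ 1=\sum S^{-1}(u_2)u_1\in Au+Ay . \]
Taking components of degree $0$, we see that $u$ is left invertible, hence invertible, in the domain $D/Dxy\cong R$. So $u-t\in Dxy$ for some unit $t$ of $R$. As $u-t\in R'$, part (i) gives $u=t$.

Thus $\psi_1(\hx)=1$. Since $\psi_1$ embeds the comodule $F_1/F_0$ in $A$, it follows that $\Delta(\hx)\in\hx\ot1+F_0\ot A$. Consequently $\psi_m(\hx^m)\in k^*$. So $\psi_m$ maps $F_0\hx^m$ isomorphically onto $F_0$, and $F_m=F_{m-1}\oplus F_0\hx^m$.
\end{proof}

Under \eqref{H1}, if $\nu(a)=m$, the component of $\Delta(a)$ in $A_m\ot A$ has the form
\[ T(a)(x^m\ot1),\qquad T(a)\in R'\ot A . \]
We call it the \emph{top} of $\Delta(a)$. Tops are multiplicative. On $F_0$ the map $T$ is an algebra homomorphism, and $(\eps\ot\id)T=\id$. Moreover $(\id\ot\Delta)T=(T\ot\id)\Delta$ on $F_0$, so the second tensorands of $T(F_0)$ span a right coideal. Hence
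\begin{equation}\label{second}
T(F_0)\subseteq R'\ot A_{\le0}\quad\Longrightarrow\quad T(F_0)\subseteq R'\ot F_0 .
\end{equation}

In the situation of (ii) we have $D=R'\oplus Dw$, and applying $\sigma$ gives $D=R'\oplus Dxy$. So $R'\cong R$, and there are $R'$-bimodule projections $\pi,\pi'\colon A\to R'$ with kernels $yA+Ax$ and $xA+Ay$. Let $e\in R'$ and write $T(e)=\sum e'\ot e''$. Since $\Delta(e)-T(e)\in yA\ot A$,
\begin{equation}\label{anti}
\sum e'\,\pi S(e'')=\eps(e).
\end{equation}

\subsection{Rescaling the variables}\label{rescale}
If $\Delta$ is homogeneous, then so is $\eps$, by uniqueness of the counit. Conditions \eqref{H1} and \eqref{H2} are then clear, and they remain true after applying either symmetry.

\begin{lemma}
If $\Delta$ is homogeneous, there are units $u_\pm$ of $R$ such that $\hx=u_+^{-1}x$ and $\hy=u_-^{-1}y$ satisfy \eqref{skew}, with $g_\pm$ grouplike.
\end{lemma}

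\begin{proof}
Take $\hx$ from Lemma \ref{key}. That lemma, applied to $A^{\mathrm{cop}}$, gives $\nu_2^+(\hx)=1$. So $\Delta(\hx)=\hx\ot1+\sum d_i\ot v_i$ with $v_i\in A_1$ and with linearly independent $d_i\in D$. In the coassociativity identity for $\hx$, compare the terms whose first tensorand has degree $0$. This gives $\Delta(v_i)\in v_i\ot1+D\ot A_1$. Hence $v_i=e_i\hx$ with $e_i\in R'$, and $e_i=\psi_1(v_i)=\eps_1(v_i)\in k$. Thus $\Delta(\hx)=\hx\ot1+g_+\ot\hx$, and the coalgebra axioms force $g_+$ to be grouplike. The case of $y$ is symmetric.
\end{proof}

\subsection{The homogeneous case}\label{homog}
Keep the notation of \ref{rescale}. Define automorphisms $\alpha,\beta$ of $D$ by $\hx d=\alpha(d)\hx$ and $\hy d=\beta(d)\hy$. They differ from $\sigma^{\pm1}$ by inner automorphisms, so they preserve $R'$.

\begin{thrm}
Let $R\ot R$ be a domain, and let $A$ have a homogeneous Hopf structure.
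\begin{enumerate}
\item $R'\cong R$ is a Hopf algebra with coproduct $\Delta':=T|_{R'}$.
\item Suppose that all units of $R$ are central, or that $h=0$, or that $\sigma(h)\notin Rh$. Then $A=A(R',\hx,\hy,\alpha,h',\xi')$ for suitable $h'$ and $\xi'$, and these data satisfy \eqref{data} with respect to $\Delta'$.
\item If in addition $h_n\neq0$ for all $n\ge1$, then $\Delta|_{R'}=\Delta'$. Thus the given Hopf structure is standard.
\end{enumerate}
\end{thrm}

\begin{proof}
(i) By \eqref{second}, $\Delta'(R')\subseteq R'\ot R'$. For $e\in R'$ we have
\begin{equation}\label{error}
\delta(e):=\Delta(e)-\Delta'(e)\in\bigoplus_{n\ge1}R'y^n\ot A_n .
\end{equation}
Taking components of degree $(0,0,0)$ shows that $\Delta'$ is coassociative, and $\eps$ is a counit for it. Apply $\pi$ to the two antipode identities for $S$, and $\pi'$ to those for $S^{-1}$. By \eqref{error}, $\pi S$ and $\pi'S^{-1}$ are antipodes for $R'$ and $(R')^{\mathrm{cop}}$.

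(ii) Winding automorphisms will refer to $\Delta'$. Put $\chi=\eps\alpha|_{R'}$ and $\chi'=\eps\beta|_{R'}$. Taking tops in the relations which define $\alpha$ and $\beta$ gives
\[ \Delta'\alpha=(\alpha\ot\id)\Delta',\qquad \Delta'\beta=(\ad(g_-)\ot\beta)\Delta'. \]
Applying the counit, we get
\begin{equation}\label{wind}
\alpha=\tau^l_\chi,\qquad\beta=\ad(g_-)\circ\tau^r_{\chi'}\qquad\text{on }R'.
\end{equation}
As $\beta\alpha$ is inner, $\eps\beta\alpha=\eps$, and so $\chi'=\chi^{-1}$.

Put $\xi'=\chi(g_-)$, $z=g_+g_-$ and $h'=\hx\hy-\xi'\hy\hx$. From \eqref{skew},
\[ \Delta(h')=h'\ot1+z\ot h'+\xi'(g_+g_--g_-g_+)\ot\hy\hx+(g_+\hy-\xi'\hy g_+)\ot\hx . \]
Thus $h'\in R'$. Since $\Delta'(h')\in R'\ot R'$ and $\hy\hx\notin R'$, the elements $g_\pm$ commute. Hence
\begin{equation}\label{deltah}
\Delta(h')=h'\ot1+z\ot h'+c\,g_+\hy\ot\hx,\qquad c:=1-\chi(g_-)\chi(g_+)^{-1}.
\end{equation}
Commute $r\in R'$ through the relation $\hx\hy=\xi'\hy\hx+h'$, and use $D=R'\oplus Dw$. We find that $\alpha\beta=\beta\alpha=:\gamma$ on $R'$, and that $h'r=\gamma(r)h'$.

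We claim that $\gamma=\id$. This is clear if the units are central.

Suppose that $h=0$, or equivalently $h'=0$. Then $Ax+Ay$ is a Hopf ideal, and $R'\to A/(Ax+Ay)$ is an isomorphism of Hopf algebras. So \eqref{wind} holds on this factor, and by symmetry so do $\beta=\tau^l_{\chi'}$ and $\alpha=\ad(g_+)\tau^r_\chi$. Thus $\gamma=\id=\ad(z)$.

Suppose that $\sigma(h)\notin Rh$. We have $\alpha(h')=\chi(z)h'+\chi(h')$. If $\chi(h')$ were $0$, then $\alpha$ would map the ideal
\[ Dw+D\sigma(w)=Dw+Dh'=Dw+Dh \]
into itself, forcing $\sigma(h)\in Rh$. So $\chi(h')\ne0$. Both $f=h'$ and $f=\alpha(h')$ satisfy $fr=\gamma(r)f$ for all $r\in R'$. Hence so does $f=1$, and the claim is proved.

Thus $h'$ is central in $R'$, and Lemma \ref{key}(ii) gives the stated presentation of $A$. If $h'\neq0$, then $z\ot h'=\Delta'(h')-h'\ot1$ commutes with $\Delta'(R')$. Cancelling $1\ot h'$ and applying $\id\ot\eps$ shows that $z$ is central, as we have already seen for $h'=0$. Now \eqref{wind} yields
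\[ \alpha=\tau^l_\chi=\ad(g_-^{-1})\tau^r_\chi=\ad(g_+)\tau^r_\chi . \]
Evaluating on grouplike elements shows that $g_\pm\in Z(G(R'))$. Evaluating on $h'$ gives
\[ \alpha(h')=\chi(z)h'+\chi(h')=h'+\chi(h')z . \]

It remains to show that $c=0$. If not, then $h'\notin k+kz$ by \eqref{deltah}, so $\chi(z)=1$. Apply $\Delta$ to $\hx h'=(h'+\chi(h')z)\hx$ and compare the terms of bidegree $(-1,2)$. This gives $g_+\hy=\hy g_+$, so $\chi(g_+)=1$. But then $\chi(g_-)=1$ and $c=0$ after all.

(iii) By (ii) and \cite[Theorem 2.4]{BM}, $\Delta'$ extends to a coproduct on $A$ which agrees with $\Delta$ on $\hx$. Hence $\Delta(\hx)\delta(r)=\delta(\alpha(r))\Delta(\hx)$ for $r\in R'$. Suppose that $\delta(r)\neq0$, and compare the components of highest first degree. By \eqref{error} we obtain $exy^n\in Ax$ for some $n\geq1$ and $0\ne e\in R'$. So $eh_ny^{n-1}\in Ax$, which means that $\sigma^{n-1}(e)\sigma^{n-1}(h_n)\in Dw$. Both $R'$ and $R$ embed in the domain $D/Dw$, so $h_n=0$.
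\end{proof}

\section{Rigidity}

\subsection{Hypotheses and statement}\label{rigid}
Throughout $\S3$ we assume the hypotheses of Theorem \ref{main}. Since $(\sigma^n-1)^m(w)\in(\xi^n-1)^mw+R$, condition \eqref{generic} implies that
\begin{equation}\label{N}
\text{no positive power of $\sigma$ is locally unipotent on $D$.}
\end{equation}

\begin{thrm}
If $A$ admits a Hopf structure, then
\begin{equation}\label{unit}
\sigma(t)=\lambda t\text{ for some unit $t$ of $R$ and some $\lambda\in k^*$ of infinite order.}
\end{equation}
Every Hopf structure on $A$ is homogeneous.
\end{thrm}

By Rosenlicht's theorem \cite{Ros}, every unit of $R\ot R$ is a pure tensor. So, for any Hopf structure, every unit of $A$ is a scalar multiple of a grouplike element. Given \eqref{unit}, $\ad(t^{-1})$ is therefore a Hopf automorphism. It acts on $A_n$ by $\lambda^n$, and homogeneity follows. The rest of $\S3$ proves \eqref{unit}.

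Writing $y=wx^{-1}$, we embed $A\ot A$ in the skew Laurent ring
\[ \mathcal B:=(D\ot D)[x_1^{\pm1},x_2^{\pm1};\sigma_1,\sigma_2], \]
where $x_1=x\ot1$, $x_2=1\ot x$, $\sigma_1=\sigma\ot\id$ and $\sigma_2=\id\ot\sigma$. When necessary we pass to the quotient field of $D\ot D$, so that nonzero bihomogeneous elements become invertible.

\subsection{Degree functions}\label{degree}
\begin{lemma}
\begin{enumerate}
\item Every degree function $\omega$ on $A$ which is nonnegative on $D\setminus\{0\}$ is graded.
\item Let $\eta\colon A\to k[s^{\pm1}]$ be an algebra map which specialises to $\eps$ at $s=1$. Then $\tau:=(\id\ot\eta)\Delta$ extends to a graded automorphism of $A[s^{\pm1}]$, where $s$ has degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the usual argument for the independence of characters. Suppose that $a=\sum a_l$, $a_l\in A_l$, has $\omega(a)<m:=\max\omega(a_l)$, with as few nonzero terms as possible. Then all these terms have $\omega(a_l)=m$, and there are at least two, say $a_i$ and $a_j$. By \eqref{N}, $\sigma^i-\sigma^j$ is not locally nilpotent on $D$, so it cannot always lower $\omega$. Choose $0\ne d\in D$ with $\omega(\sigma^i(d)-\sigma^j(d))=\omega(d)$. Then
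\[ ad-\sigma^j(d)a=\sum_l(\sigma^l(d)-\sigma^j(d))a_l \]
is a shorter counterexample.

(ii) Extended $k[s^{\pm1}]$-linearly, $\tau$ is an automorphism, with inverse given by $\eta S$. Both $\tau^{\pm1}$ are the identity modulo $s-1$. If $0\neq a\in A_n[s^{\pm1}]$, dividing by a power of $s-1$ shows that $\tau^{\pm1}(a)$ has a nonzero component of degree $n$. Let $\deg$ denote the highest degree of a component. By (i), applied over $R[s^{\pm1}]$, the functions $\deg\circ\,\tau^{\pm1}$ are graded, so both are $\ge\deg$. Hence $\deg\circ\,\tau=\deg$. The same argument applies to the lowest degree.
\end{proof}

\subsection{The counit}\label{counit}
\begin{lemma}
\begin{enumerate}
\item $\eps(h)=0$. In proving \eqref{unit} we may assume that $\eps(x)=\eps(y)=0$.
\item $R$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\eps(h)\ne0$, so that $\eps(x)\eps(y)\neq0$. Apply Lemma \ref{degree}(ii) with $\eta(a)=\eps(a)s^n$ for $a\in A_n$. As $\tau$ is graded, $(\eta\ot\eta)\Delta(a)=\eps(a)s^n\ot s^n$ for such $a$. So $\eta$ is a bialgebra map, and $\tau$ defines a second grading $A=\bigoplus_jA^{(j)}$, compatible with the first. The element $\tau(x)$ is $x$ times a unit of $D[s^{\pm1}]$. Setting $s=1$, and separately applying $\eps$, we see that $\tau(x)=sx$. Similarly $\tau(y)=s^{-1}y$, and so $\tau(w)=w$.

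Let $\mathfrak a$ be the ideal of $D$ generated by the $D^{(j)}$ with $j\neq0$. Then $A^{(1)}\subseteq Ax+A\mathfrak a$. Since $A^{(1)}$ is a left coideal containing $x$,
\[ 0\neq\eps(x)=\sum S(x_1)x_2\in AA^{(1)}, \]
where the subscripts are those of Sweedler's notation. In degree $0$ this gives $D=Dw+\mathfrak a$.

Thus $k^*$ acts on $W=\Spec D\cong\Spec R\times\mathbb A^1$, fixing the point $\eps$ and preserving $V=\{w=0\}$. There are also homogeneous functions $f_1,\dots,f_r$ of nonzero degrees with no common zero on $V$. To see that this is impossible we may take $k=\mathbb C$, by the Lefschetz principle. We use $\mathbb C^*$-equivariant cohomology with rational coefficients. The generator of $H^2(B\mathbb C^*)$ is nilpotent on $\mathbb C^r\setminus\{0\}$, because the Euler class of $\mathbb C^r$ vanishes there. Hence it is nilpotent on $V$. It is not nilpotent on $W$, which has a fixed point. But $V\subseteq W$ is equivariant and is a homotopy equivalence, so it induces an isomorphism in equivariant cohomology. This contradiction shows that $\eps(h)=0$.

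Therefore $\eps|_R$ extends to a character of $A$ which kills $x$ and $y$. Transporting the Hopf structure along the corresponding winding automorphism makes this character the counit. Statement \eqref{unit} does not depend on the Hopf structure.

(ii) Assume that $\eps(x)=\eps(y)=0$. If $\eps\sigma=\eps$ on $R$, then $\eps|_R$ extends to a map $\eta$ with $\eta(x)=s-1$ and $\eta(y)=0$. Lemma \ref{degree}(ii) then gives $\eta(x)=(\eps\ot\id)\tau(x)=0$, which is false. So $\eps\sigma\ne\eps$ on $R$.

It follows that the local ring of the abelianisation of $A$ at $\eps$ is $R_{\mathfrak m}/(h)$, where $\mathfrak m=\ker\eps|_R$. This ring is regular, since affine commutative Hopf algebras are smooth in characteristic $0$. So $R_{\mathfrak m}$ is regular. By \cite{LL} and \cite[7.5.2]{MR},
\[ \mathrm{gl.dim}\,A=\mathrm{pr.dim}_A\,k\le\mathrm{pr.dim}_R\,k+2<\infty . \]
Finally, $A$ is free over $R$ and has $R$ as a bimodule summand, so $\mathrm{gl.dim}\,R\le\mathrm{gl.dim}\,A$ by \cite[7.2.8]{MR}.
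\end{proof}

From now on $\eps(x)=\eps(y)=0$. By Lemma \ref{degree}(i) the four functions $\nu_j^\pm$ are graded. So \eqref{H1} holds, also after applying the symmetries.

\subsection{The case of infinite order}\label{infinite}
\begin{prop}
The automorphism $\sigma$ is locally finite on $R'$, and every unit of $R$ is an eigenvector. If $\sigma|_{R'}$ has infinite order, then \eqref{unit} holds.
\end{prop}

\begin{proof}
For $e\in R'$ and $m\geq 0$ put $e_m=(\eps\sigma^m\ot\id)T(e)$. Then $\psi_m(ae)=\psi_m(a)e_m$ for $a\in F_m$, and hence
\begin{equation}\label{twist}
\psi_m(a)e_m=\sigma^n(e)\psi_m(a)\qquad(a\in F_m\cap A_n).
\end{equation}
Take $a=x^m$. Comparing highest and lowest degrees gives $e_m\in D$. As $\eps\psi_m(x^m)=1$, the component of degree $0$ gives $e_m=\sigma^m(e)$. So all the $\sigma^m(e)$ lie in the span of the second tensorands of $T(e)$. This proves the first sentence.

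Let $\sigma|_{R'}$ have infinite order. If $\psi_m(a)$ has a nonzero component of degree $j$, then \eqref{twist} gives $\sigma^{j+m}=\sigma^n$ on $R'$. Thus \eqref{H2} holds, and Lemma \ref{key}(ii) applies.

For $d\in D$, the top of $\Delta(d)$ lies in $R'\hx^m\ot A$, and its conjugate by $\hx\ot1$ is the top of $\Delta(\sigma(d))$. By induction on $\nu(d)$, the element $d$ is killed by a polynomial in $\sigma$ whose roots are eigenvalues on $R'$. Since $D$ is affine, \eqref{N} shows that some eigenspace $R'_\lambda\neq0$ has $\lambda$ of infinite order. Also $T(R'_\lambda)\subseteq R'_\lambda\ot A$, whence $\eps(R'_\lambda)\ne0$. By \eqref{anti}, $1\in R'_\lambda R'$. Decomposing $R'$ into generalised eigenspaces, we deduce that $R'_{\lambda^{-1}}\ne0$.

Take nonzero $e\in R'_\lambda$ and $f\in R'_{\lambda^{-1}}$. Then $ef$ is central in $A$, and $ey=\lambda ye$. Let $a,b,c$ be the components of highest second degree of $T(e)$, $T(y)$, $T(ef)$. Suppose that $c$ has second degree $j\ne0$. Each of $a^j$ and $b^j$ is a power of $c$ times an element of the quotient field of $D\ot D$ which commutes with $c$. So $a^j$ and $b^j$ commute, contradicting $ab=\lambda ba$. The same argument applies to the lowest components. Therefore $T(ef)\in R'\ot D$, and its factor $T(e)$ is homogeneous. Since $(\eps\ot\id)T(e)=e$, we get $T(e)\in R'\ot D$.

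Now let $g\in F_0\cap A_n$, so that $T(g)T(e)=\lambda^nT(e)T(g)$. If $T(g)$ has a nonzero component of second degree $j$, then $\sigma_2^j(T(e))=\lambda^nT(e)$, and applying $\eps\ot\id$ gives $j=n$. So \eqref{second} applies. The case $g=y$ gives $\sigma_2(T(e))=\lambda T(e)$. Hence
\[ T(R'_\lambda)\subseteq R'_\lambda\ot R'_\lambda . \]
As in the proof of Theorem \ref{homog}(i), $T$ makes $R'_\lambda$ a coalgebra. A nonzero finite dimensional comodule yields an $r\times r$ matrix $(e_{ij})$ over $R'_\lambda$ with $T(e_{ij})=\sum_le_{il}\ot e_{lj}$ and $\eps(e_{ij})=\delta_{ij}$. By \eqref{anti} its determinant is a unit. This unit has eigenvalue $\lambda^r$.
\end{proof}

\subsection{The case of finite order}\label{finite}
By Proposition \ref{infinite} and the symmetries, it remains to derive a contradiction from the following assumption: for some $N\ge1$,
\begin{equation}\label{fin}
\{d\in D:\nu_j^\pm(d)\le0\}\subseteq P:=\{d\in D:\sigma^N(d)=d\}\quad\text{for all four }\nu_j^\pm .
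\end{equation}
This assumption is invariant under both symmetries. It implies that $T(a)\in P\ot A$. Write $a_{[j]}$ for the component of $T(a)$ in $P\ot A_j$. The counit axiom gives $x_{[0]}\ne0$.

The \emph{upper} (respectively \emph{lower}) \emph{corner} $\bar a$ of $a\neq0$ is the component of highest (respectively lowest) second degree in the top of $\Delta(a)$. Each of the two maps $a\mapsto\bar a$ is multiplicative, being the leading term of $\Delta(a)$ for a lexicographic order on $\ZZ^2$.

Let $\mu^\pm(a)$ be the maximum of $\pm i_2$ over the degrees $(i_1,i_2,i_3)$ occurring in $(\Delta\ot\id)\Delta(a)$. These degree functions are graded by Lemma \ref{degree}(i), and $\mu^\pm\ge\nu_j^\pm\geq0$. The subspaces $\{\mu^\pm\le m\}$ are subcoalgebras. As in Lemma \ref{key}(i), $\mu^+(x)=\mu^-(y)=1$. Let $C$ be the graded subcoalgebra $\{\mu^+\le1,\ \mu^-\le1\}$. Its component $C_0$ is $\sigma$-stable, and by \eqref{fin}
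\[ C\subseteq Py\oplus C_0\oplus Px . \]

\begin{lemma}
Assume \eqref{fin}.
\begin{enumerate}
\item For neither choice of corner is there an $m\ge1$ such that $\bar x^m$ commutes with $\bar d^{\,m}$ for all $0\ne d\in D$.
\item $x,y\in C$.
\item One of $x$ and $y$ has a corner of second degree $0$.
\item $\sigma$ is locally finite on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations, valid for $0\neq d\in D$. First, $\bar d^{\,N}$ commutes with $P\ot P$ and with $x_1^N$. Secondly, the $\nu_j^\pm$ are bounded on the span of the $\sigma^n(d)$, so the corners of the elements of this span have only finitely many bidegrees.

(i) Suppose that $m$ exists. Then $\overline{\sigma^m(d)}=\bar x^m\bar d\bar x^{-m}$ commutes with $\bar d$ and has the same $m$th power. So it equals $\zeta\bar d$ with $\zeta^m=1$. Hence $\sigma^{m^2}(d)$ and $d$ have the same corner, for all $d$. By the second observation $\sigma^{m^2}-1$ is locally nilpotent on $D$, contradicting \eqref{N}.

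(ii) Let $p=\mu^-(x)$. If $p=0$, the second tensorands of $\Delta(x)$ lie in $P\oplus A_{\ge1}$. The lower corner of $x$ then lies in $(P\ot P)x_1$, which contradicts (i) with $m=N$. So $p\geq1$, and by symmetry $\mu^+(y)\geq1$. The graded subcoalgebra $\{\mu^+\le1\}$ contains $x$, so it contains a nonzero element of $Dy^p$. Thus $p\,\mu^+(y)\le1$, and both factors equal $1$.

(iii) Suppose not. Then $x_{[1]}$ and $x_{[-1]}$ are nonzero, as is one of $y_{[\pm1]}$. So, for one choice of corner,
\[ \bar x\in(P\ot P)x_1v,\qquad\bar y\in(P\ot P)x_1^{\nu(y)}v, \]
where $v$ is $1\ot x$ or $1\ot y$. Now $\bar d^{\,N}$ commutes with $\bar w^N=(\bar y\bar x)^N$. By the first observation it commutes with $v^{2N}$, and hence with $\bar x^{2N}$. This contradicts (i).

(iv) Take $e\in\{x,y\}$ and the corner given by (iii). Then $\bar e^N=fx_1^{iN}$ with $f\in P\ot D$, and this element commutes with $P\ot D$. Put $\theta=\sigma^{N}$ if $e=x$, and $\theta=\sigma^{-N}$ if $e=y$. If $\bar d$ has bidegree $(p,q)$, conjugation by $\bar e^N$ gives
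\begin{equation}\label{mult}
\overline{\theta^n(d)}=c_d^n\,\bar d\quad(n\in\ZZ),\qquad c_d:=f/\sigma_1^p\sigma_2^q(f).
\end{equation}
All these elements lie in $\mathcal B$, and $D\ot D$ is noetherian and normal by Lemma \ref{counit}(ii). So $c_d$ is a unit of $D\ot D$. That is, $c_d\in k^*(g_1\ot g_2)$ with $g_1,g_2$ grouplike. Since units are eigenvectors of $\sigma$ and $\sigma_1^N(f)=f$,
\[ \sigma_2^{qN}(f)\in k^*(g_1\ot g_2)^{-N}f . \]
Multiplication by $g_1^N$ therefore preserves the finite dimensional span of the first tensorands of $f$, so $g_1=1$. Thus $c_d\in1\ot D$ for every $d$.

Applying a linear functional to the first tensorand gives $0\neq t\in D$ with $\sigma^{qN}(t)\in k^*g_2^{-N}t$. Take corners and use \eqref{mult} for $t$. This gives $(g_2\ot g_2)^{-N}\in1\ot D$, so $g_2=1$. Hence every $c_d$ is a scalar. So $\theta(d)-c_dd$ is zero or has a corner of smaller bidegree than $\bar d$. The second observation completes the proof.
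\end{proof}

\subsection{Weights}\label{weights}
Let $\Lambda$ be the group $k^*$ modulo roots of unity, written additively. It is torsion-free, so we may order it totally. By Lemma \ref{finite}(iv) the generalised eigenspaces of $\sigma$ make $D$ a $\Lambda$-graded algebra. We call the degree in this grading the \emph{weight}; thus $P$ has weight $0$. Now $\mathcal B$ is graded by $(\ZZ\times\Lambda)^2$. The degrees $(i_1,n_1;i_2,n_2)$ which occur in $\Delta(a)$ are the \emph{exponents} of $a$. Define $\langle(i,n),(i',n')\rangle=in'-i'n$ on $\ZZ\times\Lambda$, and extend this to $(\ZZ\times\Lambda)^2$ by summing over the two factors.

\begin{lemma}
Fix a total order on the group $(\ZZ\times\Lambda)^2$, and let $E(a)$ be the largest exponent of $a$. If $t\in D$ is an eigenvector of weight $\kappa$ and $0\ne a\in A_i$, then $\langle E(a),E(t)\rangle=i\kappa$.
\end{lemma}

\begin{proof}
Let $\sigma(t)=\lambda t$. The leading terms $b,b'$ of $\Delta(a),\Delta(t)$ satisfy $bb'=\lambda^ib'b$. Choose $m\geq1$ such that their coefficients in $D\ot D$ are generalised eigenvectors of $\sigma_1^m$ and $\sigma_2^m$. Let $f,f'$ be the coefficients of $b^m,b'^m$. The relation $b^mb'^m=\lambda^{im^2}b'^mb^m$ takes the form
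\[ f\,U(f')=c\,f'\,U'(f). \]
Here $U,U'$ are commuting locally unipotent automorphisms of $D\ot D$, and $c\in k^*$ has class $m^2(i\kappa-\langle E(a),E(t)\rangle)$ in $\Lambda$. Apply $U^pU'^q$ and regard both sides as polynomials in $(p,q)$. Translating the variables does not change the form of highest degree in a polynomial, so $c=1$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{rigid}}\label{finish}
We continue to assume \eqref{fin}. First use the four orders which compare in turn $i_1$, $\pm i_2$, $\pm n_2$ and $n_1$. Call them upper or lower according to the sign of $i_2$. The first half of $E(a)$ is then $(\nu(a),0)$, so only the second half $E_2(a)$ contributes in Lemma \ref{weights}. For $0\neq a\in C$,
\[ E_2(a)\quad\text{is}\quad(1,0),\quad(0,s)\quad\text{or}\quad(-1,m). \]
Here $s$ is a weight occurring in $C_0$. Since $y=wx^{-1}$, the element $m$ is the largest or the smallest weight occurring in $w$, according to the sign of $n_2$.

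By \eqref{N}, $D$ has an eigenvector of nonzero weight. Pairing it with the element in Lemma \ref{finite}(iii) shows that a nonzero weight occurs in $C_0$. Let $t\in C_0$ be any eigenvector, of weight $\kappa\ne0$. Recall that $x_{[0]}\neq0$. Lemma \ref{weights}, used with both signs of $n_2$, gives the following.
\begin{itemize}
\item[(a)] If $t_{[1]}\neq0$, then $x_{[1]}=0$ and $x_{[0]}$ is homogeneous of second weight $-\kappa$. (Use the upper orders.)
\item[(b)] If $t_{[-1]}\ne0$, then $x_{[-1]}=y_{[-1]}=0$ and $x_{[0]}$ is homogeneous of second weight $\kappa$. (Use the lower orders.)
\item[(c)] One of $t_{[\pm1]}$ is nonzero. For otherwise $E_2(t)=(0,s)$ for an upper and a lower order with the same $s$, and then $is=\kappa=i's$ with $i\ge0\ge i'$.
\end{itemize}

So $x_{[0]}$ is homogeneous of some nonzero second weight, which we now call $\kappa$. We may assume that $\kappa>0$. Choose an eigenvector $t\in C_0$ of this weight. By (a) and (c), $t_{[1]}=0$ and (b) applies. If $t_{[0]}\neq0$, an upper order has $E_2(t)=(0,s)$. Pairing with $x$ and $y$ then gives $is=\kappa$ and $i's=-\kappa$ with $i,i'\in\{0,1\}$, which is impossible. Hence $E_2(t)=(-1,m)$ in all four orders.

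Fix an upper order. If $E_2(y)=(1,0)$, then $m=-\kappa$. Otherwise $E_2(y)=(0,-\kappa)$, so $C_0$ has an eigenvector $t'$ of weight $-\kappa$. By (b) and (c), $E_2(t')=(1,0)$, and pairing $t'$ with $t$ gives $m=0$. In both cases $m\le0$. In particular $m\neq\kappa$, so $x_{[1]}=0$. Also $\nu_1^+(t)=\nu_2^+(t)=1$, because $t\in C\setminus P$. We have shown:
\begin{itemize}
\item[(d)] The only exponent of $x$ with $i_1=1$ is $(1,0;0,\kappa)$. Every exponent of $t$ with $i_1=1$ has $i_2=-1$, and one of them is $(1,0;-1,m)$ with $m\le0$.
\end{itemize}
Since $\Delta(t)$ has no component of bidegree $(1,1)$, case (b) also applies to $t$ in $A^{\mathrm{cop}}$. So (d) holds with the tensorands interchanged, for the same $t$ and $\kappa$.

Finally, use the order which compares in turn $i_1+i_2$, $-n_2$, $i_1$ and $n_1$. All exponents of $x$ and $t$ have $|i_1|,|i_2|\le1$. So (d) and its mirror image give
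\[ E(x)=(0,\kappa;1,0),\qquad E(t)=(i,n;-i,n'),\quad\text{with }|i|\le1\text{ and }n'\le m\le0. \]
Lemma \ref{weights} says that $n'-i\kappa=\kappa$. Hence $n'=(1+i)\kappa\geq0$, which forces $i=-1$ and $n'=m=0$. But then $(1,0;-1,0)$ is an exponent of $t$ larger than $E(t)$. This contradiction disproves \eqref{fin}, and completes the proofs of Theorems \ref{rigid} and \ref{main}.\qed

\section{Consequences of the Main Theorem}

In this section $k$ and $R$ are as in Theorem \ref{main}, and \eqref{generic} holds.

\subsection{Special case: no nonconstant units}\label{nounits}
The following is immediate from \eqref{unit}.

\begin{cor}
If every unit of $R$ is a scalar, then $A$ has no Hopf algebra structure.
\end{cor}

This applies to a polynomial ring $R$ in any number of variables, for every $h$. For instance, it covers the generalised down-up algebras, with $R=k[t]$ and $\sigma(t)=rt+c$, unless $r$ and $\xi$ are both roots of unity.

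\subsection{Special case: $R$ of dimension one}\label{curves}
\begin{cor}
Let $R$ have Krull dimension one. Then $A$ admits a Hopf structure if and only if $R=k[t^{\pm1}]$, $\sigma(t)=qt$ and $\xi=q^n$ for some $q\in k^*$ and $n\in\ZZ$, and either $h=0$ or $h=at^{n+l}+bt^{n-l}$ with $a,b\in k^*$ and $l\ge1$.
\end{cor}

\begin{proof}
If $A$ is a Hopf algebra, then $R'\cong R$ is the coordinate ring of a connected one-dimensional group and has a nonconstant unit. So $R'=R=k[t^{\pm1}]$ with $t$ grouplike. The element $q=\chi(t)$ has infinite order. The solutions of \eqref{data} are then $g_\pm=t^l$, $\xi'=q^l$ and $h'\in k(t^{2l}-1)$, for $l\in\ZZ$. Multiplying the variables by units and $t$ by a scalar produces exactly the stated list.
\end{proof}

\section{Examples}

In this section $k$ is algebraically closed of characteristic $0$.

\subsection{An ambiskew Hopf algebra with no standard structure}\label{exotic}
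Let $H=\mathcal O(SL_2)$, with matrix coordinates $c_{ij}$. Let $R=H[h]$ be a polynomial ring over $H$, and define $\sigma(c_{ij})=-c_{ij}$ and $\sigma(h)=h$. Put
\[ A=A(R,X_1,X_2,\sigma,h,-1). \]
The element $h^*=X_1X_2-X_2X_1$ anticommutes with $X_1$ and $X_2$. So $A$ is also an ambiskew algebra over the commutative domain $H[h^*]$, with $\xi=1$.

\begin{thrm}
The algebra $A$ admits a Hopf structure. It is not isomorphic as an algebra to any standard ambiskew Hopf algebra, whatever the coefficient Hopf algebra.
\end{thrm}

\begin{proof}
The algebra $A$ is generated by $H$, $X_1$ and $X_2$, subject to two families of relations: the $X_i$ anticommute with the $c_{jl}$, and the elements $q_{ij}=X_iX_j+X_jX_i$ commute with the $X_l$. Give $H$ its usual coproduct, and set
\[ \Delta(X_i)=X_i\ot1+\sum_jc_{ij}\ot X_j,\qquad\eps(X_i)=0. \]
These elements anticommute with the $\Delta(c_{jl})$. Moreover
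\[ \Delta(X_i)\Delta(X_j)+\Delta(X_j)\Delta(X_i)=q_{ij}\ot1+\sum_{l,m}c_{il}c_{jm}\ot q_{lm} \]
is central. So $A$ is a bialgebra. It is $\mathbb N$-graded, with $A^{[0]}=H$ and $X_i\in A^{[1]}$, and so it has an antipode by \cite[5.2.10, 5.3.4]{Mo}. It is a biproduct in the sense of \cite{Rad}, formed from $H$ and the enveloping algebra of the Lie superalgebra $k^2\oplus S^2k^2$.

The algebra $A$ is a finite module over its centre, and its units are scalars. Its commutator ideal is $I=A^{[\ge1]}$, and $I^2=A^{[\ge2]}$.

Suppose that $A$ has a standard structure, with variables $Y_\pm$. Then $g_\pm=1$, so the $Y_\pm$ are primitive. By \eqref{data} they generate a finite dimensional Lie algebra. Its enveloping algebra embeds in $A$, so satisfies a polynomial identity, and the Lie algebra is abelian by \cite{Lat}. Hence $A=B[Y;\phi]$ for a subalgebra $B$ and an automorphism $\phi$ of $B$, where $Y=Y_+$.

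Suppose that $Y\notin I$. Then the Hopf algebra $A/I$ gives the variety $SL_2$ a group structure which maps onto the additive group. A connected three-dimensional group of this kind is solvable. Having no nonconstant units, it is unipotent. This is impossible, as $SL_2\not\cong\mathbb A^3$.

So $Y\in I$, and $I=I_B\oplus AY$, where $I_B\neq B$ is the commutator ideal of $B$. Therefore $I^2\cap BY=I_BY$, and $Y\notin I^2$. Let $v=f_1X_1+f_2X_2\ne0$, with $f_l\in H$, be the lowest component of $Y$. Since $Y$ is normal, $vX_i\in A^{[1]}v$ for $i=1,2$. The four products $X_jX_l$ form an $H$-basis of $A^{[2]}$, so this forces $f_l=0$ for $l\neq i$. Using both values of $i$ gives $v=0$, a contradiction.
\end{proof}

\subsection{The remaining hypotheses}\label{others}
(i) \textbf{Roots of unity.} Let $\xi^l=1$ with $l\ge1$. Take the standard Hopf algebra with $R=k[t^{\pm1}]$, $\sigma(t)=\xi t$, $g_\pm=t$ and $h=0$. There is an algebra automorphism which fixes $R$ and $x$ and sends $y$ to $y+tx^{2l-1}$. Transporting the Hopf structure along it gives a coproduct for which $\Delta(y)$ has a nonzero component of bidegree $(2l-1,0)$. So homogeneity and Theorem \ref{main}(i) fail at every root of unity.

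(ii) \textbf{The elements $h_n$.} Let $R=k[u,t^{\pm1}]$, $\sigma(u)=u$ and $\sigma(t)=qt$, where $q$ has infinite order. Take $h=0$ and $\xi=1$. Let $t$ be grouplike, let $x$ and $y$ be primitive, and put $\Delta(u)=u\ot1+1\ot u+y\ot x$. This Hopf algebra is not cocommutative, whereas the associated standard structure is. So Theorem \ref{main}(iii) needs a hypothesis on the $h_n$.

(iii) \textbf{Noncentral units.} Let $R=k[h,b^{\pm1}][u;hb^2\partial/\partial b]$ and $A=A(R,x,y,\id,h,1)$. Thus the nonzero commutators of generators are $[x,y]=h$, $[u,b]=hb^2$ and $[u,b^{-1}]=-h$. These relations are preserved if $b$ is grouplike and
\begin{gather*}
\Delta(x)=x\ot1+b\ot x,\qquad \Delta(y)=y\ot b^{-1}+1\ot y,\\
\Delta(h)=h\ot b^{-1}+b\ot h,\qquad \Delta(u)=u\ot1+b^2\ot u+b^2y\ot x .
\end{gather*}
We obtain a homogeneous pointed Hopf algebra, with $R'=R$, $\hx=x$ and $\hy=by$. On $R'$ we have $\alpha=\id$ and $\beta=\ad(b)\neq\id$. So the extra hypothesis in Theorem \ref{homog}(ii) cannot be omitted.

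\end{document}
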